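# THE ROBIN PROBLEM AND EXTREMAL LENGTH IN GENERAL DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Burdzy and Chen asked for a geometric description of the domains in which the solution of the Robin problem is bounded away from zero. We give necessary and sufficient conditions, in terms of surface areas and extremal lengths, for all domains with finite surface in every dimension. We also determine the solution at each point up to a constant factor. No assumption is made on the topology of the domain, and no boundary Harnack principle is required. Further results are an explicit criterion for a class of infinitely connected planar domains, a sharp isoperimetric test, and a characterization of all trap domains of finite volume.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge2$, be a domain, $B_*\subset D$ a closed ball, and $c>0$. We consider the problem
$$\Delta u=0\ \text{ in }D\setminus B_*,\qquad \frac{\partial u}{\partial\mathbf n}=cu\ \text{ on }\partial D,\qquad u=1\ \text{ on }B_*,\tag{1.1}$$
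where $\mathbf n$ is the inward normal. The solution is the equilibrium density of particles that are released at $B_*$ and leak through the membrane $\partial D$. The next definition and problem are due to Bass, Burdzy and Chen [BBC].

**Definition 1.1.** The whole surface of $D$ is *active* if $\inf_Du>0$.

**Problem 1.2.** Characterize geometrically the domains whose whole surface is active.

Theorems 3.2 and 4.3 of [BBC] concern simply connected planar domains, and domains in dimension $d\geq 3$ that can be cut into blocks along uniformly regular surfaces. They give activity when the respective sums
$$\sum_n n\,|\partial D_n\cap\partial D|,\qquad\quad \sum_n|\partial D_n\cap\partial D|\sum_{k\le n}r_k^{2-d}\tag{1.2}$$
are bounded, where the $D_n$ are blocks of size $r_n$ leading to a boundary point. The converse statements require the divergence of smaller sums and, for $d\ge3$, an extra hypothesis on the Green function.

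Bucur, Giacomini and Nahon [BGN] found a sufficient isoperimetric condition for bounded domains with rectifiable boundary of finite measure. They noted that it appears to miss the threshold for logarithmic cusps. David, Decio, Engelstein, Mayboroda and Michetti [DDEMM] proved a Harnack inequality up to the boundary for Robin solutions in rough domains with quantitative connectivity.

We solve Problem 1.2 for a class of domains (Definition 2.1) that contains the finite volume domains of [BBC] and all the domains of [BGN]. We keep the sums (1.2), but allow arbitrary blocks. The regularity assumptions on the blocks are replaced by a term that measures the failure of equality in Grötzsch's inequality for extremal lengths in series. Our results are these.

**(i)** At every point, $u(x)$ is comparable to $e^{-\Gamma(x)}$, where
$$\Gamma(x)=\inf\Big\{c\sum_n n\,|\partial D_n\cap\partial D|+\tfrac14\,\Xi\Big\}.$$
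The infimum is over chains of blocks from $B_*$ to $x$, and $\Xi\geq0$ is expressed through extremal lengths. This decides whether the surface is active and also locates the nearly inactive part (Theorem 3.2).

**(ii)** The whole surface is active if and only if all chains satisfy, with a single constant $K$,
$$\sum_n|\partial D_n\cap\partial D|\sum_{k<n}\lambda_k\le K\Big(1+\sum_k\theta_k\Big).$$
Here $\lambda_k$ is the extremal length of the $k$-th block, and $\theta_k$ depends only on two adjacent blocks. We identify the best $K$ exactly (Theorem 3.3).

**(iii)** For a class of planar domains that includes all finitely connected ones and many infinitely connected ones, the $\theta_k$ can be dropped if the chains are connected. An equivalent condition is the boundedness of an explicit integral (Theorem 4.2).

**(iv)** For the Laplacian, the condition $\int_0 ds/J(s)<\infty$ of [BGN] on the isoperimetric profile can be weakened to $\int_0 s\,ds/J(s)^2<\infty$. This is sharp for logarithmic cusps (Theorem 5.1 and Example 5.2).

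**(v)** The analogue of (ii) characterizes trap domains (Theorem 6.1).

As an illustration, a horn $\{0<x_1<\ell,\ |x_i|<x_1^{\alpha_i},\ 2\le i\le d\}$ with all $\alpha_i>1$ is active exactly when $\max\alpha_i<2$. Example 3.6 also treats logarithmic corrections.

Statements (i) and (ii) use the values of extremal lengths, not only their orders of magnitude. We do not obtain an order-of-magnitude criterion for all domains. The sensitivity of hitting times on graphs to bounded changes of conductance [DP] suggests that none should be expected.

Several ideas come from earlier work. The proof of (i) rests on the logarithmic transformation of stochastic control [Ho], [Fl]. The principle that near equality in Grötzsch's inequality forces a cut to be close to a level set goes back to Teichmüller; see [GaM]. The level set method in (iv) is Maz'ya's; see [Ma], [CM]. Sums over nested sets are used in [AR] to bound mixing times from above.

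Section 2 collects the tools. Sections 3–6 treat, in turn, general domains, planar domains, the isoperimetric test and trap domains.

## 2. Traces, the Neumann potential and extremal distance

Closures are taken relative to $D$, and $|A|$ is the volume of $A\subset D$. Put
$$\mathcal F=\{f\in W^{1,2}_{loc}(D):\nabla f\in L^2(D)\},\qquad \mathcal E(f,g)=\int_D\nabla f\cdot\nabla g,\qquad \mathcal E(f)=\mathcal E(f,f).$$
The space $H=\{f\in\mathcal F:f=0\text{ a.e. on }B_*\}$ is a Hilbert space under $\mathcal E$. Convergence in $H$ implies convergence in $L^2_{loc}(D)$.

**Definition 2.1.** A domain $D$ has *finite surface* if $|D|<\infty$ and $D$ is an increasing union of open sets $U_n$ with $\sup_n\mathcal H^{d-1}(\partial U_n)<\infty$.

A *surface* of $D$ is a formal disjoint union $\Sigma$ of countably many Borel sets $\Sigma_i\subset\partial D$. Each $\Sigma_i$ lies on a Lipschitz graph and comes with a chosen side of that graph, relative to which $D$ has density one at the points of $\Sigma_i$. We write $\sigma$ for $\mathcal H^{d-1}$ on $\Sigma$ and require $0<|\Sigma|:=\sigma(\Sigma)<\infty$.

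In Sections 2–5, $D$ has finite surface and $\Sigma$ is fixed. The Robin condition is imposed on $\Sigma$. For the class $\mathcal D$ of [BBC], take $\Sigma$ to be the Lipschitz part of the boundary. For the domains of [BGN], take $U_n=D$ and let $\Sigma$ consist of all sides of $\partial D$ that face $D$, so that a crack is counted twice. Infinite area already rules out activity [BBC, Remark 3.5].

**Lemma 2.2.** *If $f\in\mathcal F$ is bounded or belongs to $H$, then at $\sigma$-a.e. point it has a finite approximate limit from the chosen side. Convergence in $H$ implies convergence of these traces in $\sigma$-measure.*

**Proof.** Let $\mu$ be a vague limit point of the measures $\mathcal H^{d-1}|_{\partial U_n}$, and let $f$ be bounded. Apply [AFP, Proposition 4.4] to $f\mathbf 1_{U_n}$ and pass to the limit. This shows that $f\mathbf 1_D$ has bounded variation, with variation measure at most $|\nabla f|\mathbf 1_Ddx+2\|f\|_\infty\mu$. Such functions have one-sided traces on rectifiable sets [AFP, Theorem 3.77].

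Let $W_\varepsilon$ be the open strip of height $\varepsilon$ on the chosen side of the $i$-th graph. The trace inequality in the strip gives
$$\int_{\Sigma_i}|f|\,d\sigma\le C_i\Big(\varepsilon^{-1}\int_D|f|+\int_D|\nabla f|+\|f\|_\infty\,\mu(W_\varepsilon)\Big).$$
Since $\mu(W_\varepsilon)\to0$ as $\varepsilon\to0$, the traces of a uniformly bounded null sequence in $H$ tend to zero in measure.

For unbounded $f\in H$, the trace of $\arctan f$ yields a trace of $f$ in $[-\infty,\infty]$. It is finite a.e. because $\min(|f|/n,1)\to0$ in $H$. For a general null sequence $f_n$, consider $\min(|f_n|,1)$. $\square$

We denote a function and its trace by the same letter. For open $\Omega\subset D$, let $\Sigma[\Omega]$ be the set of points of $\Sigma$ at which $\Omega$ has density one on the chosen side. Put $\sigma[\Omega]=\sigma(\Sigma[\Omega])$. This is the area of the part of the surface that bounds $\Omega$.

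By Lemma 2.2, $V=H\cap L^2(\sigma)$ is a Hilbert space with squared norm $\mathcal E(f)+c\int f^2d\sigma$. The solution of (1.1) is the unique $u$ with $1-u\in V$ and
$$\mathcal E(u,\phi)+c\int u\phi\,d\sigma=0,\qquad\phi\in V.\tag{2.1}$$
This agrees with the definition in [BBC]. Testing with $u^-$ and $(u-1)^+$ gives $0\le u\le1$. The function $u$ is harmonic off $B_*$, and it is continuous and strictly positive on $D$.

If $\phi\mapsto\int\phi\,d\sigma$ is a bounded functional on $H$, define the *Neumann potential* $w\in H$ by
$$\mathcal E(w,\phi)=\int\phi\,d\sigma,\qquad\phi\in H.$$
It is non-negative and continuous on $D$. Put $M=\sup_Dw$, and put $M=\infty$ if $w$ does not exist. Up to normalization, $w$ is the expected boundary local time of reflecting Brownian motion before it hits $B_*$.

The next lemma is the analytic form of Jensen's inequality (compare [BBC, Remark 2.5]) and of the resolvent identity.

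**Lemma 2.3.** *We have $e^{-cM}\le\inf_Du\le(1+cM)^{-1}$.*

**Proof.** Suppose $\delta=\inf u>0$. Testing (2.1) with truncations of $|\phi|$ gives $c\delta\int|\phi|\,d\sigma\le\mathcal E(u)^{1/2}\mathcal E(\phi)^{1/2}$ for $\phi\in H$. So $w$ exists, and (2.1) extends to all of $H$. The function $z=c\delta w-(1-u)$ satisfies $\mathcal E(z,z^+)=c\int(\delta-u)z^+d\sigma\le0$. Thus $z\le0$, and $c\delta M\le1-\delta$.

Now suppose $M<\infty$ and let $z=e^{-cw}$. For bounded $\phi\ge0$ in $H$,
$$\mathcal E(z,\phi)=-c\,\mathcal E(w,z\phi)-c^2\int z\phi|\nabla w|^2\le-c\int z\phi\,d\sigma.$$
Subtract (2.1) and take $\phi=(z-u)^+$ to obtain $z\le u$. $\square$

Let $E,F$ be disjoint non-empty closed subsets of $D$, and let $\tau\ge1$ be a bounded measurable weight. The *extremal distance* is
$$\lambda_\tau(E,F)=\sup_\rho\frac{\big(\inf_\gamma\int_\gamma\rho\,ds\big)^2}{\int_D\tau\rho^2\,dx}.$$
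Here $\gamma$ runs over rectifiable curves in $D$ from $E$ to $F$, and $\rho\ge0$ over non-zero continuous functions in $L^2(D)$. We write $\lambda$ when $\tau=1$.

Call $\phi\in\mathcal F$ *admissible* for $(E,F)$ if it is continuous, equals $0$ on $E$, and equals $1$ on $F$. Then
$$1/\lambda_\tau(E,F)=\inf\Big\{\int\tau|\nabla\phi|^2:\ \phi\text{ admissible}\Big\}.\tag{2.2}$$
Indeed, given $\rho$, the $\rho$-distance from $E$ becomes admissible after normalization and truncation. Given $\phi$, approximate it uniformly and in energy by smooth functions $\phi_n$, and use $\rho=|\nabla\phi_n|$.

Suppose that $B_*\subset E$, that $F$ has interior points, and that $\lambda=\lambda(E,F)>0$. Then $\lambda<\infty$. Let $\mathcal A(E,F)$ be the closure in $H$ of the admissible functions. Its element of least energy, $h=h_{E,F}$, is a limit of admissible functions with values in $[0,1]$. By minimality,
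$$\lambda\,\mathcal E(h,\phi)=1\quad\text{for }\phi\in\mathcal A(E,F),\qquad\quad \mathcal E(h,\phi)=0\quad\text{for }\phi\in\mathcal N(E,F),\tag{2.3}$$
where $\mathcal N(E,F)$ is the closure of the continuous functions in $H$ that vanish on $E\cup F$.

**Definition 2.4.** A *chain* is a sequence of non-empty open sets $D\setminus B_*=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_N$, $N\geq1$, such that
$$\overline{\Omega_k}\subset\Omega_{k-1}\qquad\text{and}\qquad\lambda_k:=\lambda(D\setminus\Omega_{k-1},\overline{\Omega_k})>0,\qquad 1\le k\le N.$$
Its *blocks* are $D_k=\Omega_{k-1}\setminus\Omega_k$. Their *wall areas* are $a_k=\sigma[\Omega_{k-1}]-\sigma[\Omega_k]$.

Let $h_k$ be the minimizer associated with $\lambda_k$. Its gradient vanishes a.e. outside $D_k$, so the $h_k$ are mutually orthogonal. Moreover,
$$\mathcal E(h_k)=1/\lambda_k,\qquad \sigma[\Omega_k]\le\int h_k\,d\sigma\le\sigma[\Omega_{k-1}].\tag{2.4}$$
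Using a multiple of $\sum_{j<i\le k}\lambda_ih_i$ in (2.2) gives Grötzsch's inequality
$$\lambda(D\setminus\Omega_j,\overline{\Omega_k})\ge\lambda_{j+1}+\dots+\lambda_k.\tag{2.5}$$

**Lemma 2.5.** *For a closed ball $Q\subset D\setminus B_*$, let $L=\lambda(B_*,Q)$ and $g=g_Q=L\,h_{B_*,Q}$.*

*(i) For $0\le s<t\le L$, $\int_{\{s<g<t\}}|\nabla g|^2=t-s$.*

*(ii) For $0\le s<t<L$, $\lambda(\{g\le s\},\overline{\{g>t\}})=t-s$, and the sets $\{g>t\}$ and $\{g<t\}$ are connected.*

*(iii) $M=\sup_Q\int g_Q\,d\sigma$.*

**Proof.** The function $g$ is continuous on $D$. Off the two balls it is harmonic and satisfies $0<g<L$.

(i) Let $T=\min(g,t)-\min(g,s)$. Then $T/(t-s)$ is admissible for $(B_*,Q)$, so $\mathcal E(T)=\mathcal E(g,T)=t-s$ by (2.3).

(ii) Consider the chain $\{g>0\}\supset\{g>s\}\supset\{g>t\}\supset\operatorname{int}Q$, omitting the repeated set if $s=0$. By (i), its blocks have extremal lengths at least $s$, $t-s$ and $L-t$. By (2.5) their sum is at most $L$, so equality holds in each case.

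If a component $U$ of $\{g>t\}$ or $\{g<t\}$ contained neither ball, then $(g-t)\mathbf 1_U$ would belong to $\mathcal N(B_*,Q)$. By (2.3) it would have zero energy, which is impossible.

(iii) If $\phi\in H$ is continuous and non-negative on $Q$, then $\min(1,g/L+\varepsilon\phi)$ is admissible for every $\varepsilon>0$. Hence $\mathcal E(g,\phi)\ge0$. Subtracting multiples of $g$, we obtain
$$\min_Q\phi\le\mathcal E(g,\phi)\le\max_Q\phi$$
for every continuous $\phi\in H$. If $w$ exists, (iii) follows by taking $\phi=w$ and shrinking $Q$.

It remains to show that $w$ exists when $K=\sup_Q\int g_Q\,d\sigma<\infty$. Taking $\phi=1-u$ gives $\min_Q(1-u)\le cK$ for all $Q$, so $1-u\le cK$. Since $K$ and $M$ do not depend on $c$, we may choose $c$ with $cK<1$ and apply Lemma 2.3. $\square$

## 3. General domains

**Definition 3.1.** Given a chain, put $\tau=1+\sum_{k=1}^N\mathbf 1_{\Omega_k}$, so that $\tau=k$ on $D_k$. The *defect* of the chain is
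$$\Xi=\lambda_\tau(B_*,\overline{\Omega_N})+\sum_{k=1}^N\frac1k\Big(\frac1{\lambda_k}-2\Big).$$
For $1\le k<N$, put $\bar\lambda_k=\lambda(D\setminus\Omega_{k-1},\overline{\Omega_{k+1}})$. The *bending* between $D_k$ and $D_{k+1}$ is
$$\theta_k=\Big[(\bar\lambda_k-\lambda_k-\lambda_{k+1})\Big(\frac1{\lambda_k}+\frac1{\lambda_{k+1}}\Big)\Big]^{1/2}.$$
For $x\in D\setminus B_*$, let $B_x$ be the open ball with center $x$ and radius $\frac12\operatorname{dist}(x,\partial D\cup B_*)$. A chain *ends at* $x$ if $x\in\Omega_N\subset B_x$. Define
$$\Gamma(x)=\inf\Big\{c\sum_{k=1}^Nk\,a_k+\frac{\Xi}4\Big\},$$
where the infimum is over all chains ending at $x$.

The defect can be rewritten as
$$\Xi=\Big[\lambda_\tau(B_*,\overline{\Omega_N})-\sum_k\frac{\lambda_k}k\Big]+\sum_k\frac{(\lambda_k-1)^2}{k\lambda_k}.$$
The bracket is non-negative, by the weighted version of (2.5). So $\Xi$ measures how far the chain is from consisting of blocks of extremal length one that add exactly in series.

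**Theorem 3.2.** *For every $x\in D\setminus B_*$,*
$$2^{-d}e^{-c|\Sigma|}\,e^{-\Gamma(x)}\le u(x)\le e^{c|\Sigma|}\,e^{-\Gamma(x)}.$$
*In particular, $u(x_n)\to0$ if and only if $\Gamma(x_n)\to\infty$. The whole surface is active if and only if there is a constant $K$ such that every $x\in D\setminus B_*$ is the end of a chain with $\sum_kka_k+\Xi\le K$.*

**Theorem 3.3.** *The whole surface is active if and only if there is a constant $K$ such that every chain satisfies*
$$\sum_{k=1}^N\lambda_k\,\sigma[\Omega_k]\le K\Big(1+\sum_{k=1}^{N-1}\theta_k\Big).\tag{3.1}$$
*The least such constant is $M$.*

When $\sigma[\Omega_N]=0$, the left side of (3.1) equals $\sum_na_n\sum_{k<n}\lambda_k$. This corresponds to the second sum in (1.2), with $\lambda_k$ in the role of $r_k^{2-d}$.

As in [BBC], either outcome can be proved by exhibiting chains: Theorem 3.2 is used for activity and Theorem 3.3 for its failure. Here, however, one of the two kinds of chains exists in every domain.

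We first record two consequences of (2.1). For $\varepsilon>0$, let $v=\log\frac{1+\varepsilon}{u+\varepsilon}$. This is a bounded, continuous, non-negative element of $H$. Test (2.1) with $f/(u+\varepsilon)$, where $f\in H$ is bounded, and then with $\frac1{u+\varepsilon}-\frac1{1+\varepsilon}$. We obtain
$$\mathcal E(f,v)+\int f|\nabla v|^2=c\int\frac{fu}{u+\varepsilon}\,d\sigma,\qquad\quad\mathcal E(v)\le c|\Sigma|.\tag{3.2}$$

**Lemma 3.4.** *Every chain satisfies*
$$\inf_{\Omega_N}\log\frac1u\le c|\Sigma|+c\sum_{k=1}^N\sigma[\Omega_{k-1}]+\frac\Xi4.$$

**Proof.** Put $f=\sum_kh_k$ and $\Psi=\sum_kh_k/k+2v$. Almost everywhere, $\tau\le1+f$ and $\tau\nabla(\sum_k h_k/k)=\nabla f$. Hence (3.2) gives
$$\int\tau|\nabla\Psi|^2=\sum_k\frac1{k\lambda_k}+4\mathcal E(f,v)+4\int\tau|\nabla v|^2\le\sum_k\frac1{k\lambda_k}+4c\int(1+f)\,d\sigma.$$
Let $m=\inf_{\Omega_N}v$, $p=\sum_k1/k+2m$, and $\Lambda=\lambda_\tau(B_*,\overline{\Omega_N})$. The function $\Psi$ is a limit in $H$ of continuous functions that are at least $p$ on $\overline{\Omega_N}$. By (2.2),
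$$\int\tau|\nabla\Psi|^2\ge p^2/\Lambda\ge2p-\Lambda.$$
The two displays give $4m\le\Xi+4c\int(1+f)\,d\sigma$. Use (2.4) and let $\varepsilon\to0$. $\square$

**Proof of Theorem 3.2.** If a chain ends at $x$, then $\sigma[\Omega_N]=0$, so $\sum_kka_k=\sum_k\sigma[\Omega_{k-1}]$. The interior Harnack inequality gives $u\le2^du(x)$ on $B_x$. The lower bound now follows from Lemma 3.4.

For the upper bound we construct a chain in three steps.

*Step 1: a unit flow.* Let $Q\subset B_x$ be a closed ball with center $x$ and small radius $r$. Let $\zeta$ be a smooth probability density supported in $Q$ and radial about $x$. Define $G\in V$ by
$$\mathcal E(G,\phi)+c\int G\phi\,d\sigma=\frac1{u(x)}\int\phi\,\zeta,\qquad\phi\in V.$$
The function $G$ is continuous. Testing with $G^-$ and $(G-\max_QG)^+$ shows that $0\le G\le\max_QG$. Put
$$f=uG,\qquad\mathbf j=u\nabla G-G\nabla u,\qquad \nu(dy)=\frac{u(y)\zeta(y)}{u(x)}\,dy.$$
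By the mean value property, $\nu$ is a probability measure. For bounded $\phi\in H$, the boundary terms in the equations for $G$ and $u$ cancel, and
$$\int\mathbf j\cdot\nabla\phi=\mathcal E(G,u\phi)-\mathcal E(u,G\phi)=\int\phi\,d\nu.\tag{3.3}$$

*Step 2: an energy inequality.* Note that $\mathbf j-\nabla f=-2G\nabla u$ and $f|\nabla v|^2\le G|\nabla u|^2/(u+\varepsilon)$. By (3.3) with $\phi=v$, followed by (3.2),
$$\int v\,d\nu=\mathcal E(f,v)+2\int\frac{G|\nabla u|^2}{u+\varepsilon}\ge c\int\frac{fu}{u+\varepsilon}\,d\sigma+\int\frac{G|\nabla u|^2}{u+\varepsilon}.$$
The trace of $f$ vanishes wherever that of $u$ does. Letting $\varepsilon\to0$ therefore gives
$$c\int f\,d\sigma+\int\frac{G|\nabla u|^2}u\le\int\log\frac1u\,d\nu.\tag{3.4}$$

*Step 3: the chain.* Outside $B_x$, the function $G$ does not depend on $r$ or $\zeta$. This is because the difference of two such radial densities is the Laplacian of a function in $C_c^\infty(B_x)$. Inside $B_x$, $G$ dominates the Dirichlet Green potential of $\zeta$, so $\min_Qf\to\infty$ as $r\to0$. For small $r$ we can thus choose an integer $N$ with
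$$\sup_{D\setminus B_x}f<N<\min_Qf.$$

Let $\Omega_k=\{f>k\}$ for $1\le k\le N$. The function $\min(f,k)-\min(f,k-1)$ is admissible for the $k$-th block and equals $1$ on $Q$. So these sets form a chain ending at $x$, and (2.2) and (3.3) give
$$\frac1{\lambda_k}\le\int_{D_k}|\nabla f|^2,\qquad\int_{D_k}\mathbf j\cdot\nabla f=1.$$
If $\phi$ is bounded and admissible for $(B_*,\overline{\Omega_N})$, then $\int\mathbf j\cdot\nabla\phi=1$. By the Cauchy–Schwarz inequality,
$$\lambda_\tau(B_*,\overline{\Omega_N})\le\sum_k\frac1k\int_{D_k}|\mathbf j|^2.$$
We combine these three relations. Since $uG\le k$ on $D_k$,
$$\Xi\le\sum_k\frac1k\int_{D_k}|\mathbf j-\nabla f|^2\le4\int\frac{G|\nabla u|^2}u.$$
Also $f\ge k$ on $\Sigma[\Omega_k]$, so $\sum_k\sigma[\Omega_{k-1}]\le|\Sigma|+\int f\,d\sigma$. By (3.4),
$$\Gamma(x)\le c|\Sigma|+\int\log\frac1u\,d\nu.$$
Let $r\to0$ to finish the proof. $\square$

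**Proof of Theorem 3.3.** By Lemma 2.3, it suffices to show that the best constant in (3.1) is $M$, whether or not $M$ is finite.

Take $g$ and $L$ from Lemma 2.5, and put $\varepsilon=L/(N+1)$ and $\Omega_k=\{g>k\varepsilon\}$. Part (ii) of that lemma gives $\lambda_k=\varepsilon$ and $\theta_k=0$. Moreover,
$$\sum_k\lambda_k\sigma[\Omega_k]\ge\varepsilon\sum_k\sigma(g>k\varepsilon)\ge\int g\,d\sigma-\varepsilon|\Sigma|.\tag{3.5}$$
By part (iii), the best constant is at least $M$.

Now suppose that $M<\infty$, and take any chain. Put
$$f=\sum_k\lambda_kh_k,\qquad z=M-w,\qquad\chi_k=h_k-h_{k+1}.$$
By (2.4), the left side of (3.1) is at most $\int f\,d\sigma=\mathcal E(f,w)$. We have
$$w=w(1-h_1)+Mh_1-zh_N-\sum_{k=1}^{N-1}z\chi_k,\tag{3.6}$$
and we pair each term with $f$.

Choose admissible functions $\phi_k^n$, with values in $[0,1]$, that converge to $h_k$ in $H$ and a.e. Since $w$ is bounded, dominated convergence gives $w\phi_k^n\to wh_k$ in $H$. Since $w$ is continuous, it follows that
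$$w(1-h_1)\in\mathcal N(B_*,\overline{\Omega_1}),\qquad z\chi_k\in\mathcal N(D\setminus\Omega_{k-1},\overline{\Omega_{k+1}}).$$
Thus $\mathcal E(f,w(1-h_1))=\lambda_1\mathcal E(h_1,w(1-h_1))=0$. Also $\mathcal E(f,Mh_1)=M$.

For $t>0$, the function $\min(1,(1+tz)\phi_N^n)$ is admissible for the last block. Hence $\mathcal E(h_N+tzh_N)\ge\mathcal E(h_N)$. Letting $t\to0$ gives
$$\mathcal E(f,zh_N)=\lambda_N\mathcal E(h_N,zh_N)\ge0.$$

For the remaining terms, let $\bar h_k$ be the minimizer associated with $\bar\lambda_k$, and put
$$\psi_k=\bar\lambda_k\bar h_k-\lambda_kh_k-\lambda_{k+1}h_{k+1}.$$
Both $h_k$ and $h_{k+1}$ belong to $\mathcal A(D\setminus\Omega_{k-1},\overline{\Omega_{k+1}})$. So (2.3) gives
$$\mathcal E(\psi_k)=\bar\lambda_k-\lambda_k-\lambda_{k+1},\qquad-\mathcal E(f,z\chi_k)=\mathcal E(\psi_k,z\chi_k).$$
Since $0\le z\le M$ and $\mathcal E(z,z\chi_k^2)=-\int z\chi_k^2\,d\sigma\le0$, we have
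$$\mathcal E(z\chi_k)=\mathcal E(z,z\chi_k^2)+\int z^2|\nabla\chi_k|^2\le M^2\Big(\frac1{\lambda_k}+\frac1{\lambda_{k+1}}\Big).$$
By the Cauchy–Schwarz inequality, $-\mathcal E(f,z\chi_k)\le M\theta_k$. Adding the terms of (3.6) gives $\mathcal E(f,w)\le M(1+\sum_k\theta_k)$. $\square$

**Remark 3.5.** For $N=1$, (3.1) is Maz'ya's capacitary condition for the trace inequality. Longer chains give more. For instance, the surface is not active if some infinite chain has $\theta_k\to0$ and $\inf_k\lambda_k\sigma[\Omega_k]>0$.

**Example 3.6.** Let $\eta_i(t)=t^{\alpha_i}\log^{\beta_i}(1/t)$, with $\alpha_i>1$ and $\beta_i\in\mathbb R$. Let $\ell$ be so small that $\eta_i'>0$ on $(0,\ell]$ for all $i$. Put
$$D=\{0<x_1<\ell,\ |x_i|<\eta_i(x_1),\ 2\le i\le d\},\qquad\eta=\min_i\eta_i,$$
with the Robin condition on the whole boundary. The cross-sections may become arbitrarily eccentric, unlike the surfaces in [BBC, Definition 4.1]. We show that *the whole surface is active if and only if*
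$$\int_0\frac{t\,dt}{\eta(t)}<\infty.\tag{3.7}$$

Let $A(t)$ be the area of the cross-section at $x_1=t$, and let $R(p,q)=\int_p^qdt/A(t)$. Let $\bar\phi(t)$ be the mean of $\phi$ over that cross-section. Differentiating along the curves $t\mapsto(t,y_2\eta_2(t),\dots,y_d\eta_d(t))$ gives, for some $\gamma>0$,
$$|\bar\phi(q)-\bar\phi(p)|^2\le(1+Cq^\gamma)\,R(p,q)\int_{\{p<x_1<q\}}|\nabla\phi|^2.\tag{3.8}$$
So the extremal distance between two cross-sections is at most $(1+Cq^\gamma)R(p,q)$. Test functions of $x_1$ alone show that it is at least $R(p,q)$. Note also that $\sigma[\{x_1<t\}]$ is comparable to $tA(t)/\eta(t)$. Fix $s_1>0$ with $B_*\subset\{x_1>s_1\}$.

Suppose that (3.7) fails, and take $\Omega_k=\{x_1<2^{-k}s_1\}$. Consecutive $\lambda_k$ are comparable, so $\theta_k^2\le C2^{-k\gamma}$. The term $\lambda_k\sigma[\Omega_k]$ is comparable to $t^2/\eta(t)$ at $t=2^{-k}s_1$. Hence (3.1) fails as $N\to\infty$.

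Suppose that (3.7) holds, and take $\Omega_k=\{x_1<s_k\}$, where $R(s_k,s_{k-1})=1$. Then $\lambda_k\ge1$ for $k\ge2$, and $s_k$ decays like a power of $k$. Use (3.8), the trace and Poincaré inequalities in $D_1$, and the Cauchy–Schwarz inequality. They give
$$\lambda_\tau(B_*,\overline{\Omega_N})\le C+\sum_{k=2}^N\frac{1+Cs_{k-1}^\gamma}k.$$
Thus $\Xi$ is bounded uniformly in $N$. So is $\sum_k\sigma[\Omega_{k-1}]$, by (3.7). By Lemma 3.4 and the maximum principle, $\sup_{\{x_1=t\}}u\ge c_1>0$ for all $t\le s_1$.

To replace this supremum by an infimum, define a vector field by $b_1=0$ and $b_i=x_i(1+\eta_i'(x_1)^2)^{1/2}/\eta_i(x_1)$. Its outer normal component on the lateral faces is $1$. Hence $\int u\phi\,d\sigma=\int\operatorname{div}(bu\phi)$ for bounded $\phi$ supported in $\{t/2<x_1<2t\}$, when $t$ is small. In that region $|b|\le C$, and (3.7) gives $|\operatorname{div}b|\le Ct^{-2}$.

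Map the region onto a box by the uniformly bi-Lipschitz map $x_i\mapsto x_i\eta_i(t)/\eta_i(x_1)$, and reflect repeatedly in the lateral faces. After scaling by $1/t$, we obtain a uniformly elliptic equation with bounded coefficients in a slab. The Harnack inequality [GT, Theorem 8.20] gives $\inf_{\{x_1=t\}}u\ge c_2>0$ for small $t$. The rest of $D$ is a Lipschitz domain, so its surface is active (see [BGN]). Comparison with its Robin solution bounds $u$ from below there. $\square$

## 4. Planar domains

For many planar domains, orders of magnitude are enough.

**Definition 4.1.** A domain $D\subset\mathbb C$ belongs to the class $\mathcal Q$ if there is a quasiconformal map $\Phi$ of $D$ onto a bounded domain such that
$$\lambda(E,F)\le C\log\Big(2+\frac{\operatorname{dist}(\Phi E,\Phi F)}{\min(\operatorname{diam}\Phi E,\operatorname{diam}\Phi F)}\Big)\tag{4.1}$$
for all disjoint non-degenerate continua $E,F\subset D$.

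For extremal distance in the whole plane, (4.1) is Teichmüller's estimate; see [V, Section 7]. It therefore holds whenever $\Phi(D)$ is a quasiextremal distance domain [GeM], that is, one in which extremal distances between continua are comparable to those in $\mathbb C$. This is the case if functions extend from $\Phi(D)$ to $\mathbb C$ with comparable Dirichlet integral.

By Koebe's theorem, $\mathcal Q$ contains every finitely connected domain of finite area. It also contains all quasiconformal images of a disc with a locally finite family of closed discs removed, provided their doubles are disjoint and lie in the disc.

**Theorem 4.2.** *For $D\in\mathcal Q$ the following are equivalent.*

*(a) The whole surface is active.*

*(b) $\displaystyle\sup_{x\in D}\int\log^+\frac1{|\Phi(x)-\Phi(\xi)|}\,\sigma(d\xi)<\infty$.*

*(c) The sums $\sum_k\lambda_k\sigma[\Omega_k]$ are bounded over all chains of connected sets.*

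**Proof.** The coordinates of $\Phi$ are bounded elements of $\mathcal F$, so they have traces. For $x\notin B_*$ put
$$\ell_x(y)=\log^+\frac{\operatorname{dist}(\Phi(x),\Phi B_*)}{|\Phi(x)-\Phi(y)|}.$$
Outside a compact neighborhood of $B_*$, the numerator is bounded above and below. For $x$ in that neighborhood, $|\Phi(x)-\Phi(\xi)|$ is bounded below on $\Sigma$. So (b) is equivalent to $\sup_x\int\ell_x\,d\sigma<\infty$.

(b) $\Rightarrow$ (c). Fix $x\in\Omega_N$. For $y\in\Omega_k\setminus\{x\}$, apply (4.1) to $B_*$ and a path from $x$ to $y$ in $\Omega_k$. Together with (2.5), this gives
$$\lambda_1+\dots+\lambda_k\le C(1+\ell_x(y)).$$
The inequality passes to traces on $\Sigma[\Omega_k]$. Hence $\sum_k\lambda_k\mathbf 1_{\Sigma[\Omega_k]}\le C(1+\ell_x)$, and we integrate over $\Sigma$.

(c) $\Rightarrow$ (a). The chains in (3.5) consist of connected sets, by Lemma 2.5(ii). So $M<\infty$.

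(a) $\Rightarrow$ (b). Let $g$ and $L$ correspond to a ball $Q$ centered at $x$. We claim that
$$\min(L,\ell_x(y))\le C(1+g(y)),\qquad y\in D\setminus\{x\}.\tag{4.2}$$
Put $r=|\Phi(x)-\Phi(y)|$, $s=g(y)+1$ and $t=s+C_0$, where $C_0$ is a large constant. We may assume $t<L$. Let $F$ be the union of $B_*$ and a path joining it to $y$ in the connected set $\{g<s\}$.

Suppose that $\{g>t\}$ contains a point $z$ with $|\Phi(z)-\Phi(x)|\ge r$. Join $x$ to $z$ by a path $E$ in that set. Then
$$\operatorname{dist}(\Phi E,\Phi F)\le r\le\operatorname{diam}\Phi E,\qquad\operatorname{diam}\Phi F\ge\operatorname{diam}\Phi B_*\ge r/C.$$
By (4.1), $\lambda(E,F)\le C_1$, with $C_1$ independent of $C_0$. By Lemma 2.5(i), $\lambda(E,F)\ge C_0$. This is a contradiction if $C_0>C_1$.

Thus $\ell_x\ge\ell_x(y)$ on $\{g>t\}$. If $\ell_x(y)>0$, the function $\min(1,\ell_x/\ell_x(y))$ is admissible for $(B_*,\overline{\{g>t\}})$ and has energy at most $C/\ell_x(y)$. Lemma 2.5(ii) gives $\ell_x(y)\le Ct$, which proves (4.2).

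It follows that $\int\min(L,\ell_x)\,d\sigma\le C(|\Sigma|+M)$. Since $L\to\infty$ as $Q$ shrinks to $x$, we obtain (b). $\square$

## 5. Domains with an isoperimetric bound

We return to any dimension $d\ge2$. Define
$$J(s)=\inf\big\{\mathcal H^{d-1}(D\cap\partial\omega):\ \omega\subset D\text{ open},\ |\omega|\le|D|/2,\ \sigma[\omega]\,|\omega|\ge s^2\big\}.$$
The profile used in [BGN] for the Laplacian is the corresponding infimum over sets of finite perimeter, so it is at most $J$. The hypothesis of their Theorem 1 therefore implies $\int_0ds/J(s)<\infty$. Since $J$ is non-decreasing, this makes $s/J(s)$ bounded near $0$, and so implies (5.1) below.

**Theorem 5.1.** *The whole surface is active if*
$$\int_0\frac{s\,ds}{J(s)^2}<\infty.\tag{5.1}$$

**Proof.** Take $g$ and $L$ from Lemma 2.5. For $0<t<L$ put
$$q(t)=|\{g>t\}|,\qquad m(t)=\sigma[\{g>t\}],\qquad P(t)=\mathcal H^{d-1}(\{g=t\}).$$
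Fix a smooth domain $U$, relatively compact in $D$, with $B_*\subset U$ and $|D\setminus U|\le|D|/4$. The Poincaré inequality gives
$$t^2|U\cap\{g>t\}|\le C\mathcal E(\min(g,t))=Ct.$$
So $q(t)\le|D|/2$ for $t\ge t_0$, where $t_0$ does not depend on $Q$.

The coarea formula and Lemma 2.5(i) give
$$\Big(\int_s^tP\Big)^2\le(t-s)(q(s)-q(t)).$$
Hence $P^2\le-q'$ a.e. The function $y=mq$ is non-increasing, and $P\ge J(\sqrt y)$ when $t\ge t_0$ and $y(t)>0$. For a.e. such $t$,
$$m\le\frac{-mq'}{J(\sqrt y)^2}\le\frac{-y'}{J(\sqrt y)^2}.$$
Where $y=0$ we have $m=0$. Therefore
$$\int g\,d\sigma\le\int_0^Lm(t)\,dt\le t_0|\Sigma|+\int_0^{|D||\Sigma|}\frac{dy}{J(\sqrt y)^2}.$$
The right side is finite and independent of $Q$. Apply Lemmas 2.5(iii) and 2.3. $\square$

**Example 5.2.** In Example 3.6 take $d=2$ and $\eta(t)=t^2\log^\beta(1/t)$, with $\beta\ge0$. We claim that for small $s$,
$$J(s)\ \text{ is comparable to }\ s\log^{\beta/2}(1/s).$$
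It follows that (5.1) holds exactly when $\beta>1$, which by (3.7) is exactly when the surface is active. The condition of [BGN] fails for $\beta\le2$.

The sets $\{x_1<t\}$ give the upper bound on $J$. For the lower bound, let $\omega$ be open with $|\omega|\le|D|/2$ and $\mathcal H^1(D\cap\partial\omega)\le P$, where $P>0$ is small. Define $r$ by $\eta(r)=P$.

Call a horizontal or vertical chord of $D$ *clean* if it misses $\partial\omega$. In each direction, the coordinates of the other chords form a set of measure at most $P$. So some clean horizontal chord has $|x_2|<P$, and it meets every vertical chord with $x_1>r$. Hence the clean vertical chords with $x_1>r$ lie either all inside $\omega$ or all outside. The volume constraint forces them to lie outside. Every clean horizontal chord longer than $2P$ meets one of them, so it also lies outside.

Thus $\omega\cap\{x_1>r\}$ is contained in a product of two sets of measure at most $CP$. It follows that $|\omega|\le CrP$ and, by the Lebesgue density theorem, $\sigma[\omega]\le Cr$. Consequently
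$$\sigma[\omega]\,|\omega|\le Cr^2P\le CP^2\log^{-\beta}(1/P),$$
which proves the claim. $\square$

## 6. Trap domains

Let $T$ be the hitting time of $B_*$ for reflecting Brownian motion in $D$. Following [BCM], $D$ is a *trap domain* if $\sup_x\mathbf E_xT=\infty$. Theorem 5.1 of [BBC] treats domains that admit a regular decomposition into blocks. The next result needs no assumption on the boundary.

**Theorem 6.1.** *For every domain $D\subset\mathbb R^d$ of finite volume, $d\geq2$,*
$$\sup_{x\in D}\mathbf E_xT=2\sup\frac{\sum_k\lambda_k|\Omega_k|}{1+\sum_k\theta_k},$$
*where the supremum on the right is over all chains. In particular, $D$ is a trap domain if and only if that supremum is infinite.*

**Proof.** Replace $\sigma$ by Lebesgue measure on $D\setminus B_*$, and $\sigma[\Omega]$ by $|\Omega|$. Traces are no longer needed. The functions $u$ and $w$ now solve $\Delta u=cu$ and $-\Delta w=1$ off $B_*$, so they are still continuous. The proofs of Lemma 2.3, Lemma 2.5 and Theorem 3.3 apply without change.

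Since $|D|<\infty$, $H$ is the extended Dirichlet space of the process killed on $B_*$, whose form is $\frac12\mathcal E$. By [FOT, Section 1.5], $w$ exists if and only if $\int_D\mathbf E_xT\,dx<\infty$, and in that case $\mathbf E_xT=2w(x)$. Hence $\sup_x\mathbf E_xT=2M$ in all cases. $\square$

## REFERENCES

[AR] L. Addario-Berry and M. I. Roberts (2016), Mixing time bounds via bottleneck sequences. arXiv:1610.07874.

[AFP] L. Ambrosio, N. Fusco and D. Pallara (2000), *Functions of Bounded Variation and Free Discontinuity Problems*. Oxford University Press.

[BBC] R. F. Bass, K. Burdzy and Z.-Q. Chen (2008), On the Robin problem in fractal domains. *Proc. London Math. Soc.* **96**, 273–311.

[BGN] D. Bucur, A. Giacomini and M. Nahon (2022), Boundary behavior of Robin problems in non-smooth domains. arXiv:2206.09771.

[BCM] K. Burdzy, Z.-Q. Chen and D. E. Marshall (2006), Traps for reflected Brownian motion. *Math. Z.* **252**, 103–132.

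[CM] A. Cianchi and V. Maz'ya (2012), Boundedness of solutions to the Schrödinger equation under Neumann boundary conditions. *J. Math. Pures Appl.* **98**, 654–688.

[DDEMM] G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti (2024), Dimension and structure of the Robin harmonic measure on rough domains. arXiv:2410.23914.

[DP] J. Ding and Y. Peres (2013), Sensitivity of mixing times. *Electron. Commun. Probab.* **18**.

[Fl] W. H. Fleming (1978), Exit probabilities and optimal stochastic control. *Appl. Math. Optim.* **4**, 329–346.

[FOT] M. Fukushima, Y. Oshima and M. Takeda (1994), *Dirichlet Forms and Symmetric Markov Processes*. de Gruyter, Berlin.

[GaM] J. B. Garnett and D. E. Marshall (2005), *Harmonic Measure*. Cambridge University Press.

[GeM] F. W. Gehring and O. Martio (1985), Quasiextremal distance domains and extension of quasiconformal mappings. *J. Analyse Math.* **45**, 181–206.

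[GT] D. Gilbarg and N. S. Trudinger (1983), *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[Ho] C. J. Holland (1977), A new energy characterization of the smallest eigenvalue of the Schrödinger equation. *Comm. Pure Appl. Math.* **30**, 755–765.

[Ma] V. G. Maz'ya (1985), *Sobolev Spaces*. Springer, Berlin.

[V] M. Vuorinen (1988), *Conformal Geometry and Quasiregular Mappings*. Lecture Notes in Math. 1319, Springer, Berlin.
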